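\documentclass[reqno,letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\MHS}{\ensuremath{\mathrm{MHS}}}
\newcommand{\MIS}{\ensuremath{\mathrm{MIS}}}
\DeclareMathOperator{\mis}{mis}
\DeclareMathOperator{\mhs}{mhs}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{Coro}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\title[Hitting Rectangles Intersecting a Diagonal Line]{Hitting Sets of Rectangles Intersecting a Diagonal Line:\\ Tight and Improved Duality Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The duality gap of a class of families of axis-parallel rectangles is the supremum of the ratio between the size of a minimum hitting set and the size of a maximum independent set. Correa, Feuilloley, P\'erez-Lantero and Soto studied it for three classes of families that meet a diagonal line. They placed it between $3/2$ and $2$ when the rectangles touch the diagonal from one side, between $2$ and $3$ when all intersections can be seen below the diagonal, and between $2$ and $4$ with no further assumption. We improve all three estimates and settle the first two. In both of these classes, the largest size of a minimum hitting set of a family with independence number $k$ is exactly $2k-1$, for every $k\ge1$. Thus Wegner's inequality, which is false for general rectangles, is true and sharp in these classes, and their duality gap is $2$. For an arbitrary family meeting a diagonal we show that $3k-4$ points suffice when $k\geq 3$, which lowers the upper bound on the gap from $4$ to $3$. The upper bounds come with $O(n\log n)$-time approximation algorithms of factors $2$ and $3$ for the minimum hitting set problem.
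\end{abstract}

\maketitle

\section{Introduction}

An independent set of a family of axis-parallel rectangles is a subfamily of pairwise disjoint members, and a hitting set is a set of points that meets every member. The problems of maximizing the former and minimizing the latter are denoted by \MIS{} and \MHS{}, and their optimal values by $\mis$ and $\mhs$. Clearly $\mis\le\mhs$. The \emph{duality gap} of a class of families is the supremum of $\mhs/\mis$ over the class.

In 1965 Wegner~\cite{Wegner} conjectured that every nonempty family of rectangles satisfies
\begin{equation}\label{eq:wegner}
\mhs\le 2\mis-1,
\end{equation}
and Gy\'arf\'as and Lehel~\cite{GL} later asked whether the duality gap is at least finite. Equality in~\eqref{eq:wegner} is attained by a $5$-cycle for $\mis=2$, by a family of Fon-Der-Flaass and Kostochka~\cite{FK} for $\mis=3$, and by a family of Chen and Dumitrescu~\cite{CD} for $\mis=4$. Both questions were answered in 2026. Ajwani, Gajjala, Raman and Ray~\cite{AGRR} disproved~\eqref{eq:wegner} and gave families whose ratio tends to $5/2$; see also Bal~\cite{Bal}. Zerbib~\cite{Zerbib} proved that the gap is less than $1.6\cdot10^{11}$. Building on her work, Govindarajan and Sreesankar~\cite{GS} obtained a randomized $657$-approximation for \MHS{}.

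Much smaller constants are available when all the rectangles meet a common diagonal line. Chepoi and Felsner~\cite{CF} showed that the gap of such families is at most $6$, and at most $3$ if the line meets the same side of every rectangle. Correa, Feuilloley, P\'erez-Lantero and Soto~\cite{CFPS} reduced the first bound to $4$, and presented examples, communicated by Jel\'inek, whose ratio tends to $2$. For rectangles that touch the line at the same corner, they and Hixon~\cite{Hixon} independently proved an upper bound of $2$, while the lower bound was the $3/2$ given by the $5$-cycle. The intersection graphs of these last families are known as hook graphs or max point-tolerance graphs~\cite{Hixon,MPT}. To our knowledge, none of the bounds of~\cite{CFPS} for diagonal families has been improved since.

\subsection{Notation and classes of rectangle families}
We write $\RR$ for a nonempty family of $n$ closed axis-parallel rectangles in $\Real^2$. The lower-left and upper-right corners of a rectangle $r$ are $\ell^r$ and $u^r$, so that $r=[\ell^r_x,u^r_x]\times[\ell^r_y,u^r_y]$. No general position assumption is made. We use throughout the Helly property: finitely many pairwise intersecting rectangles have a common point, because the same is true of their projections on each axis.

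Our diagonal is the line $D$ with equation $y=x$, and the \emph{bottom halfplane} is $\{y\le x\}$. This is the setting of~\cite{CFPS} reflected in the $y$-axis. As observed there, $D$ can be replaced by the graph of any monotone bijection without changing the intersection graphs that arise.

\begin{Def}[Classes of rectangle families~\cite{CFPS}]\mbox{}
\begin{enumerate}[leftmargin=20pt]
\item $\RR$ is \emph{diagonal-intersecting} if each of its rectangles meets $D$.
\item $\RR$ is \emph{diagonal-lower-intersecting} if it is diagonal-intersecting and any two of its rectangles that intersect share a point of the bottom halfplane.
\item $\RR$ is \emph{diagonal-touching} if the upper-left corner of each of its rectangles lies on $D$.
\end{enumerate}
\end{Def}

Each class contains the next one. Up to symmetry, the diagonal-splitting and diagonal-corner-separated families of~\cite{CFPS} lie between the second and the third, so whatever we prove for both of these holds for them too.

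\subsection{Our results}
In \S\ref{sec:exact} we solve the extremal problem for diagonal-touching and diagonal-lower-intersecting families: in both classes the maximum of $\mhs$ over the families with $\mis=k$ is $2k-1$, for every $k\ge1$. The upper bound extends to the larger class the inequality known for the smaller one~\cite{CFPS,Hixon}, and replaces the factor $3$ of~\cite{CF,CFPS} by the optimal factor $2$. The lower bound is an explicit diagonal-touching family of $6k-4$ rectangles. It shows in particular that hook graphs with independence number $k$ may need $2k-1$ cliques to cover their vertices, and it extends to every $k$ the examples of equality in~\eqref{eq:wegner} mentioned above.

In \S\ref{sec:general} we prove that every diagonal-intersecting family satisfies
\[
\mhs\le\max\{2\mis-1,\;3\mis-4\},
\]
where the previous bound was $4\mis-2$. We also derive $O(n\log n)$-time algorithms that approximate \MHS{} within a factor $2$ on diagonal-lower-intersecting families and within a factor $3$ on diagonal-intersecting families. The previous factors were $3$ and $4$. The resulting bounds on the duality gap are as follows.

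\begin{center}
\begin{tabular}{lcc}
\hline
Class & Correa et al.~\cite{CFPS} & This paper\\
\hline
diagonal-touching & between $3/2$ and $2$ & exactly $2$\\
diagonal-lower-intersecting & between $2$ and $3$ & exactly $2$\\
diagonal-intersecting & between $2$ and $4$ & between $2$ and $3$\\
\hline
\end{tabular}
\end{center}

We do not determine the gap of the last class; see \S\ref{sec:discussion}. All proofs are self-contained.

\section{Duality gap of diagonal-touching and diagonal-lower-intersecting families}\label{sec:exact}

\begin{Theo}\label{teo:exact}
Every diagonal-lower-intersecting family $\RR$ satisfies
\[
\mhs(\RR)\le 2\mis(\RR)-1.
\]
For every $k\ge1$ there is a diagonal-touching family $\RR_k$ with $\mis(\RR_k)=k$ and $\mhs(\RR_k)=2k-1$. In particular, both classes have duality gap exactly $2$.
\end{Theo}

We start with the upper bound. We orient the pairs of disjoint rectangles and color by longest paths, as in the theorem of Gallai and Roy~\cite{Gallai,Roy}. We then extract two independent sets from a longest path.

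\begin{proof}[Proof of the upper bound in Theorem~\ref{teo:exact}]
A rectangle $r$ meets $D$ exactly when $\max\{\ell^r_x,\ell^r_y\}\le\min\{u^r_x,u^r_y\}$. Following~\cite{CFPS}, we first replace each $r\in\RR$ by
\[
[\max\{\ell^r_x,\ell^r_y\},\,u^r_x]\times[\ell^r_y,\,\min\{u^r_x,u^r_y\}].
\]
The new rectangle is contained in $r$ and contains every point of $r$ in the bottom halfplane. As $\RR$ is diagonal-lower-intersecting, the intersection graph does not change, and a hitting set of the new family also hits the original one. We may therefore assume that
\begin{equation}\label{eq:normal}
\ell^r_y\le \ell^r_x\le u^r_y\le u^r_x\qquad\text{for all } r\in\RR .
\end{equation}

Draw an arc from $r$ to $s$ whenever $u^r_x<\ell^s_x$ or $u^r_y<\ell^s_y$. Two rectangles are disjoint if and only if they are joined by an arc in some direction. By~\eqref{eq:normal}, either condition implies $u^r_y<\ell^s_x$, and so every arc $r\to s$ satisfies
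\[
\ell^r_x\le u^r_y<\ell^s_x\le u^s_y .
\]
Thus \emph{both $\ell_x$ and $u_y$ increase strictly along every directed path}. In particular there is no directed cycle.

Let $h(r)$ be the largest number of vertices of a directed path that ends at~$r$, and let $\lambda=\max_r h(r)$. An arc $r\to s$ forces $h(r)<h(s)$. Hence the rectangles with a given value of $h$ intersect pairwise, and one point hits all of them. This gives $\mhs(\RR)\le\lambda$.

Now take a directed path $r_1\to\dots\to r_\lambda$. Let $J$ be the set of indices $i\in\{1,\dots,\lambda-1\}$ with $u^{r_i}_x<\ell^{r_{i+1}}_x$, and let $J'$ consist of the other indices in $\{1,\dots,\lambda-1\}$. Put
\[
I=\{r_i\colon i\in J\}\cup\{r_\lambda\},\qquad
I'=\{r_1\}\cup\{r_{i+1}\colon i\in J'\}.
\]
If $i\in J$ and $j>i$, then $u^{r_i}_x<\ell^{r_{i+1}}_x\le\ell^{r_j}_x$. So $r_i$ is disjoint from all later rectangles of the path, and $I$ is independent. If $i\in J'$ and $j\le i$, then $u^{r_j}_y\le u^{r_i}_y<\ell^{r_{i+1}}_y$. So $r_{i+1}$ is disjoint from all earlier rectangles of the path, and $I'$ is independent. Since $|I|+|I'|=\lambda+1$, we conclude that
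\[
\mhs(\RR)\le\lambda=|I|+|I'|-1\le 2\mis(\RR)-1.\qedhere
\]
\end{proof}

The lower bound is built in nested layers, each of which raises $\mis$ by one and $\mhs$ by two. A layer has two main rectangles, which cross. Hitting both with a single point turns out to cost one more point in the layers inside.

\begin{proof}[Proof of the lower bound in Theorem~\ref{teo:exact}]
For $i\ge1$ define
\begin{align*}
A_i&=[3i,\,3i+2]\times[-3i-2,\,3i], &
A'_i&=[-3i,\,3i+2]\times[-3i-2,\,-3i],\\
B_i&=[3i,\,3i+1]\times[-3i-5,\,3i], &
B'_i&=[-3i,\,3i+5]\times[-3i-1,\,-3i],\\
C_i&=[3i+2,\,3i+5]\times[-3i,\,3i+2], &
C'_i&=[-3i-2,\,3i]\times[-3i-5,\,-3i-2].
\end{align*}
All these rectangles have their upper-left corner on $D$. The reflection $\sigma(x,y)=(-y,-x)$ exchanges each of them with its primed or unprimed partner. Let
\[
\PP_i=\{B_i,C'_i\},\qquad \PP'_i=\sigma(\PP_i)=\{B'_i,C_i\}.
\]
The members of $\PP_i$ reach down to $A'_{i+1}$, and those of $\PP'_i$ reach right to $A_{i+1}$. Starting from $\RR_1=\{A_1,A'_1\}$, define
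\[
\RR_k^+=\RR_k\cup\PP_k\cup\PP'_k,\qquad \RR_{k+1}=\RR_k^+\cup\{A_{k+1},A'_{k+1}\}.
\]
Then $\RR_k$ is diagonal-touching, is invariant under $\sigma$, and has $6k-4$ members. The rectangles $A_1,\dots,A_k$ are pairwise disjoint, so $\mis(\RR_k)\ge k$.

\begin{Claim}\label{claim:mis}
For all $k\ge1$, $\mis(\RR_k\cup\PP_k)\le k$ and $\mis(\RR_k\cup\PP'_k)\le k$.
\end{Claim}

The two inequalities are equivalent under $\sigma$. The coordinates show that, for all $i\ge1$,
\begin{enumerate}[label=(\alph*),leftmargin=28pt]
\item $A_i$, $A'_i$, $B_i$ and $C'_i$ contain the point $(3i,\,-3i-2)$;
\item $A_{i+1}$, $B_{i+1}$ and both members of $\PP'_i$ contain the point $(3i+3,\,-3i)$;
\item $A'_{i+1}$, $C'_{i+1}$ and both members of $\PP_i$ contain the point $(3i,\,-3i-5)$.
\end{enumerate}
The case $k=1$ is (a). Assume the claim for $k$, and let $I$ be an independent subset of
\[
\RR_{k+1}\cup\PP_{k+1}=\RR_k\cup\PP_k\cup\PP'_k\cup\{A_{k+1},B_{k+1}\}\cup\{A'_{k+1},C'_{k+1}\}.
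\]
By (a), $I$ avoids at least one of the pairs $\{A_{k+1},B_{k+1}\}$ and $\{A'_{k+1},C'_{k+1}\}$. If it avoids the second pair, then by (b) it has at most one member outside $\RR_k\cup\PP_k$. If it avoids the first pair, then by (c) it has at most one member outside $\RR_k\cup\PP'_k$. In both cases the induction hypothesis gives $|I|\le k+1$. This proves Claim~\ref{claim:mis}, and hence $\mis(\RR_k)=k$.

\begin{Claim}\label{claim:mhs}
For all $k\ge1$, $\mhs(\RR_k)\ge 2k-1$ and $\mhs(\RR_k^+)\ge 2k$.
\end{Claim}

Note that $B_i\cap C_i=\emptyset$ and $B'_i\cap C'_i=\emptyset$ for all $i$. This settles the case $k=1$. Assume the claim for $k$, and consider the halfplanes
\[
E=\{x\ge 3k+3\},\qquad E'=\sigma(E)=\{y\le-3k-3\}.
\]
The members of $\RR_k$ lie in $\{x\le 3k+2,\ y\ge-3k-2\}$, so they avoid $E\cup E'$. The members of $\PP_k$ avoid $E$ and those of $\PP'_k$ avoid $E'$, so all members of $\RR_k^+$ avoid $E\cap E'$. On the other hand,
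\[
A_{k+1},B_{k+1},C_{k+1}\subseteq E,\qquad A'_{k+1},C'_{k+1},B'_{k+1}\subseteq E'.
\]
Let $H$ be a finite hitting set of $\RR_{k+1}$, and let $H_0=H\cap(E\cup E')$. Then $H\setminus H_0$ hits $\RR_k$, and it even hits $\RR_k^+$ when $H_0\subseteq E\cap E'$. The induction hypothesis yields
\begin{equation}\label{eq:step}
|H|\ge|H_0|+2k-1,\qquad\text{and}\qquad |H|\ge|H_0|+2k\ \text{ if } H_0\subseteq E\cap E'.
\end{equation}

The set $H_0$ hits $A_{k+1}$ and $A'_{k+1}$. So either $|H_0|\ge2$, or $H_0$ is a single point of $E\cap E'$. In both cases~\eqref{eq:step} gives $|H|\ge2k+1$.

Suppose now that $H$ hits $\RR_{k+1}^+$. Then $H_0$ has at least two points in $E$, because it hits the disjoint rectangles $B_{k+1}$ and $C_{k+1}$. Likewise it has at least two points in $E'$. So either $|H_0|\ge3$, or $H_0$ consists of two points of $E\cap E'$. In both cases~\eqref{eq:step} gives $|H|\ge2k+2$. This proves Claim~\ref{claim:mhs}.

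Together with the upper bound, the two claims give $\mhs(\RR_k)=2k-1$.
\end{proof}

\section{Duality gap of diagonal-intersecting families and approximation algorithms}\label{sec:general}

\begin{Theo}\label{teo:three}
Every diagonal-intersecting family $\RR$ satisfies
\[
\mhs(\RR)\le\max\{2\mis(\RR)-1,\;3\mis(\RR)-4\}.
\]
In particular, the duality gap of this class is between $2$ and $3$.
\end{Theo}

The bound of $4$ in~\cite{CFPS} is obtained by stabbing all the rectangles with $\mis$ horizontal lines and with $\mis$ vertical lines, and then keeping two points of the resulting grid per line. We use half as many lines. They no longer stab every rectangle, but they can be placed so that the rectangles between two consecutive lines have a common point. Cutting a family by parallel lines into parts whose independence numbers add up is a classical device~\cite{Karolyi,FK}; the saving here comes from stopping each part just before it contains two disjoint rectangles.

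\begin{Lem}\label{lem:lines}
For any family $\RR$ of rectangles there are a finite set $Y\subseteq\Real$, a finite set $H\subseteq\Real^2$ and an independent set $I\subseteq\RR$ such that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=28pt]
\item each rectangle of $\RR$ contains a point of $H$ or meets a line $y=\eta$ with $\eta\in Y$;
\item $|Y|\le|H|$ and $|Y|+|H|=|I|$.
\end{enumerate}
These sets can be computed in $O(n\log n)$ time.
\end{Lem}

\begin{proof}
We scan the rectangles in nondecreasing order of $u_y$, keeping a height $\eta$ and a group $K$ of pairwise intersecting rectangles. Initially $\eta=-\infty$ and $K$, $Y$, $H$, $I$ are empty. The current rectangle $r$ is treated by the first rule that applies.
\begin{enumerate}[leftmargin=28pt]
\item If $\ell^r_y\le\eta$, do nothing.
\item If $r$ intersects every member of $K$, add $r$ to $K$.
\item Otherwise choose $r'\in K$ disjoint from $r$ and add $r$ and $r'$ to $I$. Add to $H$ a point common to all members of $K$. Then set $\eta:=u^r_y$, add $\eta$ to $Y$, and empty $K$.
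\end{enumerate}
If $K$ is nonempty when the scan ends, add one of its members to $I$, and add to $H$ a point common to all its members.

In rule (1), $\eta$ is the top of an earlier rectangle, so $\ell^r_y\le\eta\le u^r_y$ and $r$ meets the line $y=\eta$. A rectangle treated by rule (2) is eventually hit by the point chosen for its group. A rectangle treated by rule (3) meets the line created at that moment. This proves (i).

Let $\eta_1<\dots<\eta_m$ be the heights created by rule (3), and put $\eta_0=-\infty$. The $j$-th application of this rule contributes two disjoint rectangles to $I$ and one point to $H$, all contained in the strip $\eta_{j-1}<y\le\eta_j$. The final rectangle and point, if they exist, lie in $y>\eta_m$. Hence $I$ is independent, and
\[
|Y|=m,\qquad |H|=m+\varepsilon,\qquad |I|=2m+\varepsilon
\]
for some $\varepsilon\in\{0,1\}$. This proves (ii).

By the Helly property, $r$ intersects every member of $K$ if and only if it meets their common intersection, which can be updated in constant time. The rectangle $r'$ is found by going through $K$ once, just before $K$ is emptied. So the scan takes linear time after sorting.
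\end{proof}

The second lemma is the staircase argument of Correa et al.~\cite{CFPS}, with a slightly more careful count at the two ends.

\begin{Lem}\label{lem:grid}
Let $X,Y\subseteq\Real$ be finite and nonempty, with $M=|X|+|Y|\ge3$. There is a set $F\subseteq X\times Y$ of at most $2M-4$ points that hits every rectangle meeting both $D$ and $X\times Y$. It can be computed in $O(M\log M)$ time.
\end{Lem}

\begin{proof}
Merge $X$ and $Y$ into a nondecreasing list of $M$ entries, each labeled with the set it comes from, breaking ties arbitrarily. For each of the $M-1$ gaps between consecutive entries, put in $F$ the following points, whenever they are defined:
\begin{itemize}[leftmargin=17pt]
\item $(x,y)$, where $x$ is the last $X$-entry before the gap and $y$ is the first $Y$-entry after it;
\item $(x,y)$, where $y$ is the last $Y$-entry before the gap and $x$ is the first $X$-entry after it.
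\end{itemize}
Only one entry precedes the first gap and only one follows the last gap, so each of these two gaps contributes at most one point. They are different gaps because $M\ge3$. Thus $|F|\le2(M-1)-2$.

Let $r$ be a rectangle that contains a point $(t,t)$ of $D$ and meets $X\times Y$. Among the points $(x,y)\in r\cap(X\times Y)$, choose one for which the $X$-entry $x$ and the $Y$-entry $y$ are as close as possible in the list. By symmetry, assume that $x$ comes before $y$, and consider the entries strictly between them in the list.

If one of these is an $X$-entry $x'\le t$, then $x\le x'\le t$, so $(x',y)\in r$, contrary to our choice. If one of them is a $Y$-entry $y'\ge t$, then $t\le y'\le y$, so $(x,y')\in r$, again a contradiction. Hence the $Y$-entries between $x$ and $y$ are smaller than $t$, and the $X$-entries between them are larger than $t$. In particular, all the former precede all the latter.

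Take the gap right after the last of these $Y$-entries, or right after $x$ if there is none. Then $x$ is the last $X$-entry before this gap and $y$ is the first $Y$-entry after it. Therefore $(x,y)\in F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:three}]
Let $k=\mis(\RR)$. Let $Y,H_y,I_y$ be the sets given by Lemma~\ref{lem:lines}, and let $X,H_x,I_x$ be the sets given by the same lemma with the two coordinates exchanged. A rectangle not hit by $H_x\cup H_y$ meets one of the vertical lines and one of the horizontal lines, so it contains a point of $X\times Y$.

If $X$ or $Y$ is empty, then $H_x$ or $H_y$ alone is a hitting set, of size at most $k$. If $|X|=|Y|=1$, then $H_x\cup H_y\cup(X\times Y)$ is a hitting set of size at most
\[
(|I_x|-1)+(|I_y|-1)+1\le2k-1.
\]
In the remaining case Lemma~\ref{lem:grid} applies, and $H_x\cup H_y\cup F$ is a hitting set. By Lemma~\ref{lem:lines}(ii) we have $|X|\le|I_x|/2$ and $|Y|\le|I_y|/2$, so its size is at most
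\begin{align*}
|H_x|+|H_y|+2(|X|+|Y|)-4&=|I_x|+|X|+|I_y|+|Y|-4\\
&\le\tfrac32\bigl(|I_x|+|I_y|\bigr)-4\;\le\;3k-4 .
\end{align*}
The lower bound of $2$ on the gap follows from Theorem~\ref{teo:exact}.
\end{proof}

\begin{Coro}
\MHS{} has a $2$-approximation algorithm on diagonal-lower-intersecting families and a $3$-approximation algorithm on diagonal-intersecting families. Both run in $O(n\log n)$ time.
\end{Coro}

\begin{proof}
For the first class, process the rectangles satisfying~\eqref{eq:normal} in nondecreasing order of $\ell_x$. When $s$ is reached, every rectangle with an arc to $s$ has been processed, and
\[
h(s)=1+\max\{h(r)\colon u^r_x<\ell^s_x\ \text{ or }\ u^r_y<\ell^s_y\},
\]
where $\max\emptyset=0$. This value is obtained from two prefix-maximum queries, in balanced search trees that store the processed rectangles by $u_x$ and by $u_y$. We output one common point for each value of $h$. For the second class we output the hitting set from the proof of Theorem~\ref{teo:three}. The outputs have fewer than $2\mis(\RR)$ and $3\mis(\RR)$ points respectively, and $\mis(\RR)\le\mhs(\RR)$.
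\end{proof}

\section{Discussion}\label{sec:discussion}

The main question left open is whether~\eqref{eq:wegner} holds for all diagonal-intersecting families. By Theorem~\ref{teo:exact}, a positive answer would be sharp for every value of $\mis$, and the duality gap of the class would be exactly~$2$. We have neither a proof nor a counterexample. The longest-path argument of \S\ref{sec:exact} does not extend as it stands: without~\eqref{eq:normal}, the coordinates $\ell_x$ and $u_y$ need not increase along a path. Our bounds agree for $\mis\le3$. The first case they leave undecided is $\mis=4$, where the largest value of $\mhs$ is $7$ or $8$.

On the algorithmic side, Theorem~\ref{teo:exact} shows that comparing a hitting set with an independent set cannot certify a factor below $2$, even for diagonal-touching families. A better approximation for \MHS{} on these families would need a stronger lower bound on the optimum.

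\end{document}
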